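\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The local anisotropic Calder\'on problem for multiply warped products with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the anisotropic Calder\'on problem with local data in the class of multiply warped cylinders of dimension at least three with measurable warping factors. The Dirichlet-to-Neumann map at one frequency, on an arbitrarily small open subset of one end, determines such a manifold up to isometry. The fibers are arbitrary closed connected smooth Riemannian manifolds. Their number, topology and metrics are unknown, and so is the product structure of the set where the measurements are made. The warping factors need only satisfy local integrability conditions. At zero frequency these conditions are optimal: every metric that violates one of them can be altered in a whole region without changing the measurements.
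\end{abstract}

\noindent\textit{Keywords}. Anisotropic Calder\'on problem, local data, singular metrics, Weyl-Titchmarsh function, invisibility.

\noindent\textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 34B20, 58J50.

\tableofcontents

\section{Introduction and model}

This paper concerns the anisotropic Calder\'on problem for metrics on a cylinder whose coefficients are measurable functions of the axial variable. We begin with the general problem. Let $(M,g)$ be a compact Riemannian manifold with boundary, and let $\lambda\in\R$ lie outside the Dirichlet spectrum of $-\Delta_g$. The Dirichlet-to-Neumann (DN) map at frequency $\lambda$ is given, in its weak formulation, by the form
\begin{equation}\label{DN}
\Lambda_g(f,v)=\int_M\big(\langle du,d\bar v\rangle_g-\lambda u\bar v\big)\,dVol_g .
\end{equation}
Here $-\Delta_gu=\lambda u$, $u|_{\partial M}=f$, and the boundary function $v$ is extended to $M$ in any way. The local Calder\'on problem asks whether $(M,g)$ is determined, up to an isometry fixing a given open set $\cO\subset\partial M$, by the values of (\ref{DN}) for $f,v\in C_c^\infty(\cO)$.

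We recall what is known in dimension at least three. For real-analytic metrics and $\lambda=0$ the answer is positive \cite{LeU,LaU}. This was extended to quasi-analytic metrics in \cite{CJLT}, and a proof for all smooth metrics at $\lambda=0$ has been announced in \cite{OA1}. Both the frequency and the regularity matter. At a fixed $\lambda\neq0$ there are smooth counterexamples \cite{DEHKN1}, and a counterexample at $\lambda=0$ with bounded measurable conductivities has been announced in \cite{OA2}. Degenerate metrics produce the invisibility phenomena of \cite{GLU}.

For measurable coefficients, our starting point is the work of Daud\'e, Kamran and Nicoleau \cite{DKN}. They consider metrics $h_1(x)(dx^2+g_1)+h_2(x)g_2$ on $[0,1]\times K_1\times K_2$, with known fibers $(K_j,g_j)$. They prove that the DN map on a \emph{whole end} determines $h_1$ and $h_2$ when these are bounded above and below. With one fiber and $\lambda=0$, they replace the bounds by integrability conditions, and they give examples of invisibility when these fail. Data on a small part of an end were recently studied by Daud\'e, Enciso, Helffer, Kamran and Nicoleau \cite{DEHKN2}. They obtain uniqueness at $\lambda=0$ for $C^2$ warping factors over one known fiber, provided that the two factors coincide near the boundary, or that they are quasi-analytically close there and the fiber is a symmetric space or a quasi-analytic manifold. For product geometries, the recovery of a transversal metric from partial data is studied in \cite{LNZ}.

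\medskip
Our model is the following. Let $(K_j,g_j)$, $1\le j\le r$, be closed connected smooth Riemannian manifolds of dimensions $n_j\geq1$, with $n=\sum n_j\ge2$. Set
\begin{equation}\label{model}
M=[0,1)\times K,\qquad K=K_1\times\dots\times K_r,\qquad g=h_0(x)\,dx^2+\sum_{j=1}^rh_j(x)\,g_j,
\end{equation}
where the $h_j:[0,1)\to(0,\infty)$ are measurable. We identify $\partial M$ with $K$. With $V=\prod_{j\ge1}h_j^{n_j/2}$, we assume that
\begin{equation}\label{H}
\frac{\sqrt{h_0}}{V},\qquad \frac{\sqrt{h_0}\,V}{h_j}\quad(1\le j\le r),\qquad \lambda\sqrt{h_0}\,V\qquad\text{belong to }L^1_{loc}([0,1)).
\end{equation}
Nothing is required as $x\to1$, so that balls, cones and cusps are included. At that end we use the Dirichlet condition in the sense of Friedrichs; see Section \ref{sDN}. We call $\lambda$ \emph{admissible} if $\lambda\le0$, or if $\lambda>0$ lies below the essential spectrum of the Dirichlet Laplacian and is not an eigenvalue. If the $h_j$ are bounded above and below, this just means that $\lambda$ is not a Dirichlet eigenvalue.

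Our main result is:

\begin{thm}\label{main}
Let $(M,g)$ and $(\tilde M,\tilde g)$ be two manifolds of the form (\ref{model}) satisfying (\ref{H}), possibly with different fibers and different numbers of fibers. Let $\lambda$ be admissible for both. Let $\Phi:\cO\to\tilde\cO$ be a smooth diffeomorphism between nonempty open subsets of $K$ and $\tilde K$ such that
\begin{equation}\label{data}
\Lambda_g(f\circ\Phi,v\circ\Phi)=\Lambda_{\tilde g}(f,v),\qquad f,v\in C_c^\infty(\tilde\cO).
\end{equation}
Then $\Phi$ extends to a diffeomorphism $\Psi:K\to\tilde K$, and there is an increasing bijection $\eta$ of $[0,1)$, with $\eta$ and $\eta^{-1}$ locally absolutely continuous, such that
$$g=(\eta\times\Psi)^*\tilde g\qquad\text{almost everywhere.}$$
\end{thm}

When the fibers are known and the axial coordinate is normalized, the gauge disappears.

\begin{coro}\label{cor}
In Theorem \ref{main}, suppose that the fibers $(K_j,g_j)$ are the same for both metrics, that $\Phi$ is the identity, and that $h_0/h_1=\tilde h_0/\tilde h_1$. Then $g=\tilde g$ almost everywhere.
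\end{coro}

The case $\cO=K$, $r\le2$ of the corollary contains Theorems 1.1 and 1.2 of \cite{DKN}. The case $r=1$ gives the uniqueness results of \cite{DEHKN2} for warped products, without the closeness condition and for every smooth fiber. To our knowledge, Theorem \ref{main} is new for $\lambda\ne0$ even when the coefficients are smooth. It applies whenever the Dirichlet and Neumann data are taken on two open sets that intersect; for disjoint sets uniqueness fails \cite{DKN2}. We stress that both manifolds are assumed to be of the form (\ref{model}), with smooth fibers.

\medskip
The proof has three steps. The DN map is a function $m(L_1,\dots,L_r)$ of the fiber Laplacians, where $m$ is a Weyl-Titchmarsh function of $r$ variables. Local data do not allow us to test it on eigenfunctions, and the $h_j$ have no boundary values. In the first step we use oscillating data and scaling limits of $m$ to show that $\Phi$ preserves the Levi-Civita connections. In the second, we show that local data determine $m$ along rays up to an exponentially small error. The local Borg-Marchenko theorem of Langer and Woracek \cite{LW} then gives the coefficients in a thin layer, and unique continuation lets us repeat the argument at any depth. The frequency is handled by a Yamabe-type ODE, as in \cite{DKN}. In the third step we recover the resolvent of each fiber on an open set, by a moment argument adapted from the fractional Calder\'on problem \cite{FGKU}, and conclude with the boundary control method \cite{BK,HLOS}.

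\medskip
For $\lambda\le0$, the Dirichlet principle defines $\Lambda_g$ without any integrability assumption (Section \ref{sInv}). Our second result shows that (\ref{H}) is the exact borderline at zero frequency. It extends the examples of \cite{DKN} to all metrics outside the class.

\begin{thm}\label{invis}
Let $\lambda=0$, and let $g$ be a metric of the form (\ref{model}) that does not satisfy (\ref{H}). Then there is $b<1$ with the following property. For every positive measurable function $V_*$ on $(b,1)$, there is a metric $\tilde g$ of the form (\ref{model}), with the same fibers, such that
$$\tilde g=g\ \text{ on }[0,b]\times K,\qquad \tilde V=V_*\ \text{ on }(b,1),\qquad \Lambda_{\tilde g}=\Lambda_g\ \text{ on all of }K.$$
For a suitable $V_*$, the conclusion of Theorem \ref{main} fails for $g$ and $\tilde g$. The same holds for $\lambda<0$ if the first or the last condition in (\ref{H}) is violated.
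\end{thm}

Section \ref{sSL} collects the one-dimensional results. Section \ref{sMain} contains the proof of Theorem \ref{main}, and Section \ref{sInv} that of Theorem \ref{invis}.

\section{Weyl-Titchmarsh functions with several spectral parameters}\label{sSL}

Let $0<T\le\infty$, and let $w_0,\dots,w_r$ be positive measurable functions on $(0,T)$. We study the equation
\begin{equation}\label{ode}
u''=(\mu\cdot w-\lambda w_0)u,\qquad \mu\cdot w=\sum_{j=1}^r\mu_jw_j .
\end{equation}
Write $|\mu|=\sum|\mu_j|$. When all $\re\mu_j\ge0$, set
$$E_\mu(u,v)=\int_0^T\! \big(u'\bar v'+(\mu\cdot w-\lambda w_0)u\bar v\big)dt,\qquad
\|u\|_\mu^2=\int_0^T\!\big(|u'|^2+(\re\mu\cdot w+|\lambda|w_0)|u|^2\big)dt,$$
and let $\cH_\mu$ be the completion of $C_c^\infty(0,T)$ for this norm. Its elements satisfy $|u(t)|\le\sqrt t\,\|u\|_\mu$.

\begin{hypo}\label{hyp}
The functions $w_1,\dots,w_r,\lambda w_0$ belong to $L^1_{loc}([0,T))$. There are $c>0$ and $\mu_*\ge1$ such that $\re E_\mu(u,u)\ge c\|u\|_\mu^2$ for all $u\in\cH_\mu$ and all $\mu$ in
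$$\Sigma=\{\mu\in\C^r:\ |\im\mu_j|\le\re\mu_j\ \text{for all }j,\ \ |\mu|\ge\mu_*\}.$$
\end{hypo}

Fix a real $\ell\in C_c^\infty([0,T))$ with $\ell(0)=1$. For $\mu\in\Sigma$, the Lax-Milgram lemma gives a unique solution $\psi(\cdot,\mu)$ of (\ref{ode}) with $\psi-\ell\in\cH_\mu$. The Weyl-Titchmarsh function is
$$m(\mu)=-\psi'(0,\mu)=E_\mu(\psi,\ell).$$
Hypothesis \ref{hyp} passes to subintervals. For $0\le a<b<T$, we write $\psi_a,m_a$ for the same objects on $[a,T)$, and $\psi_{ab},m_{ab}$ for those on $[a,b]$. By uniqueness, $\psi=\psi(a)\psi_a$ on $[a,T)$.

Let $s_0$ be the solution with $s_0(0)=0$, $s_0'(0)=1$, and put $G_a(\mu)=s_0(a,\mu)\psi(a,\mu)$. For $a>0$ and $\mu\in\Sigma$, coercivity gives $s_0(a)\neq0$. The identity $s_0'\psi-s_0\psi'=1$ gives $\psi(a)\ne0$ and
\begin{equation}\label{green}
\frac1{G_a}=\frac{s_0'(a)}{s_0(a)}+m_a .
\end{equation}

\begin{lemma}\label{bounds}
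Fix $0\le a<b<T$.
\begin{enumerate}
\item[(i)] The functions $m_a$, $\psi(t)$ and $\psi'(t)$ for $t\le b$, and $s_0(t)\psi(a)$ and $s_0'(t)\psi(a)$ for $t\le a$, are $O(|\mu|^2)$ on $\Sigma$, uniformly in $t$, and are holomorphic in its interior. If $a>0$, the same is true of $1/G_a$.
\item[(ii)] For real $\mu\in\Sigma$ we have $|\psi_a(b,\mu)|+|m_a(\mu)-m_{ab}(\mu)|\le Ce^{-c\sqrt{|\mu|}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Coercivity gives $\|\psi\|_\mu\le C\|\ell\|_\mu\le C|\mu|^{1/2}$. This bounds $\psi(t)$ and $m$, and (\ref{ode}) then bounds $\psi'(t)$. The same argument applies on subintervals. In particular it bounds $s_0'(a)/s_0(a)$, which is the Weyl-Titchmarsh function of $[0,a]$ seen from $a$. Thus (\ref{green}) bounds $1/G_a$. The Green function $s_0(\min(t,a))\psi(\max(t,a))$ represents evaluation at $a$ with respect to $E_\mu$. Its norm in $\cH_\mu$ is therefore $O(1)$, which gives the remaining bounds. In the interior of $\Sigma$ the space $\cH_\mu$ does not depend on $\mu$, and holomorphy follows.

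(ii) Let $\theta(t)=\epsilon\sqrt{|\mu|}\int_a^{\min(t,b)}\min(1,w_1,\dots,w_r)^{1/2}$ and $v=(e^\theta-1)\psi_a$. Testing (\ref{ode}) against $(e^\theta-1)^2\psi_a$ gives, on $[a,T)$,
$$c\|v\|_\mu^2\le E_\mu(v,v)=\int\theta'^2(v+\psi_a)^2\le2\epsilon^2\big(\|v\|_\mu^2+\|\psi_a\|_\mu^2\big).$$
For a small fixed $\epsilon$ we get $\|v\|_\mu\le C|\mu|^{1/2}$. Evaluation at $b$ proves the first estimate. The second follows from the Wronskian identity $m_a-m_{ab}=\psi_a(b)\psi_{ab}'(b)$.
\end{proof}

The frequency can be removed on short intervals. Let $\varphi''=-\lambda w_0\varphi$, $\varphi(a)=1$, $\varphi'(a)=0$, and take $b>a$ so that $\varphi>0$ on $[a,b]$. The substitution
\begin{equation}\label{liouville}
u=\varphi v,\qquad \tau=\int_a^t\varphi^{-2},\qquad W_j(\tau)=\varphi(t)^4w_j(t)
\end{equation}
turns (\ref{ode}) into $v_{\tau\tau}=(\mu\cdot W)v$. The new interval is bounded, and the $W_j$ are positive and integrable. We denote the Weyl-Titchmarsh function of the new equation by $\fm$. It is defined whenever all $\re\mu_j\geq0$, and $\fm=m_{ab}$ on $\Sigma$.

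We shall need the scaling limits of $\fm$. Fix a nonempty set $I\subset\{1,\dots,r\}$. Write $\mu=(z,\nu)$, where $z=(\mu_j)_{j\in I}$ and $\nu\geq0$ collects the other variables, and let $\one=(1,\dots,1)$. Set
$$D_R=\sum_{j\in I}\partial_j\fm(R^2\one,0),\qquad F_{R,\nu}(z)=\frac{\fm(R^2z,\nu)-\fm(R^2\one,\nu)}{R^2D_R}.$$

\begin{lemma}\label{scaling}
\begin{enumerate}
\item[(i)] On $[0,\infty)^r$ the function $\fm$ is positive, nondecreasing and concave, and $\fm(\mu)=o(|\mu|)$ at infinity.
\item[(ii)] For $R\ge1$ and $\nu\ge0$ we have $D_R\ge cR^{-4}$, and $|F_{R,\nu}(z)|\le CR^4(1+|z|)$ on $[0,\infty)^I$. The family $(F_{R,\nu})$ is bounded in $C^\infty((0,\infty)^I)$.
\item[(iii)] Every sequence $R\to\infty$ has a subsequence along which $F_{R,\nu}\to F$ in $C^\infty((0,\infty)^I)$ for every $\nu$, with $F$ independent of $\nu$. We have $\partial_j\partial_kF\le0$ for all $j,k$. Each $\partial_jF$ is everywhere positive or identically zero, and at least one is positive.
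\end{enumerate}
\end{lemma}

\begin{proof}
The number $\fm(\mu)$ is the minimum of $\int (v_\tau^2+(\mu\cdot W)v^2)$ over functions with boundary values $1$ and $0$. This gives (i); for the last assertion use $v=(1-\tau/\epsilon)_+$ with $\epsilon$ small.

In this proof, $\psi(\tau,\mu)$ denotes the solution of the new equation with these boundary values. Then $\partial_j\fm=\int W_j\psi^2$. For $\mu\ge0$, $\psi$ is nonnegative and nonincreasing in $\tau$ and in each $\mu_j$. Moreover
\begin{equation}\label{maxp}
|\psi(\tau,\mu)|\le\psi(\tau,\re\mu),\qquad \psi(\tau,\mu)\psi(\tau,\mu')\le\psi(\tau,\mu+\mu')\quad(\mu,\mu'\ge0).
\end{equation}
Indeed, in both cases the left side is a subsolution of the equation solved by the right side.

Let $(\omega_k,e_k)$ be the normalized Dirichlet eigenpairs of $-e''=\omega(\sum_{j\in I}W_j)e$. Green's formula and Parseval's identity give $D_R=\sum_ke_k'(0)^2(R^2+\omega_k)^{-2}$. Hence $R^4D_R$ is nondecreasing. Since $0\le\partial_j\fm\le\int W_j$ on $[0,\infty)^r$, the first two bounds in (ii) follow. If all $\re z_j\ge\epsilon^2$ with $\epsilon\le1$, then (\ref{maxp}) gives
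$$|\partial_jF_{R,\nu}(z)|\le D_{\epsilon R}/D_R\le\epsilon^{-4}.$$
As $F_{R,\nu}(\one)=0$, we have a normal family of holomorphic functions. This completes (ii), and gives a subsequence along which $F_{R,0}\to F$.

For real $z$ and $\nu$, the second inequality in (\ref{maxp}) yields
$$0\le\partial_jF_{R,0}(z)-\partial_jF_{R,\nu}(z)\le\big(1-\psi(\epsilon,(0,\nu))^2\big)\,\partial_jF_{R,0}(z)+CR^4\psi(\epsilon,(R^2z,0))^2 .$$
The last term tends to $0$ by Lemma \ref{bounds}(ii). Letting then $\epsilon\to0$, we find that $F_{R,\nu}\to F$. Finally, $\partial_jF$ is analytic, nonnegative and nonincreasing in each variable. If it vanishes at one point, it vanishes on an open set, hence everywhere. We conclude by noting that $\sum_j\partial_jF(\one)=1$.
\end{proof}

The inverse spectral result that we use is the following.

\begin{thm}[Langer and Woracek \cite{LW}]\label{BM}
Consider two equations $v''=R^2Wv$ and $v''=R^2\tilde Wv$ on bounded intervals starting at $0$, with integrable, almost everywhere positive weights, and with the Dirichlet condition at the right endpoints. If their Weyl-Titchmarsh functions satisfy $\fm(R^2)-\tilde\fm(R^2)=O(e^{-cR})$ as $R\to+\infty$, for some $c>0$, then $W=\tilde W$ almost everywhere near $0$.
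\end{thm}

In \cite{LW} this is proved for canonical systems: if two Weyl coefficients are exponentially close along a nonreal ray, then the Hamiltonians agree on initial intervals, up to reparametrization. To obtain the statement above, take the Hamiltonian $\mathrm{diag}(1,W)$, continued by $\mathrm{diag}(0,1)$ on a half-line. Its Weyl coefficient is $-\fm(-k^2)/k$, and we use the ray $k=iR$. The reparametrization is the identity near $0$, because the first entry of both Hamiltonians equals $1$ there.

\section{The local Calder\'on problem for multiply warped product metrics}\label{sMain}

\subsection{The Dirichlet-to-Neumann map and the separation of variables}\label{sDN}

Let $g$ satisfy (\ref{H}). We use the coordinate $t=\int_0^x\sqrt{h_0}/V$, which ranges over an interval $[0,T)$. This change of variable and its inverse are locally absolutely continuous. With $w_0=V^2$, $w_j=V^2/h_j$ and $L_j=-\Delta_{g_j}$, we have
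\begin{equation}\label{normal}
g=w_0\Big(dt^2+\sum_j\frac{g_j}{w_j}\Big),\qquad w_0^{n-1}=\prod_jw_j^{n_j},\qquad -\Delta_g=\frac1{w_0}\Big(-\partial_t^2+\sum_jw_jL_j\Big).
\end{equation}
Also $dVol_g=w_0\,dt\,dK$, where $dK$ is the volume density of $\sum g_j$. By (\ref{H}), the functions $w_1,\dots,w_r,\lambda w_0$ are locally integrable on $[0,T)$.

The operators $L=(L_1,\dots,L_r)$ commute. On a joint eigenfunction with eigenvalue $\mu$, the equation $-\Delta_gu=\lambda u$ reduces to (\ref{ode}). If $\lambda\le0$, then $\re E_\mu(u,u)=\|u\|_\mu^2$, and Hypothesis \ref{hyp} is clear.

If $\lambda>0$, the Dirichlet Laplacian is by definition the direct sum, over the joint eigenfunctions, of the operators in $L^2(w_0dt)$ given by the forms $\int(|u'|^2+\mu\cdot w|u|^2)$ on $\cH_\mu$. Choose $\lambda'>\lambda$ below its essential spectrum. All but finitely many of the summands are $\ge\lambda'$. For each $j$, this applies to some eigenvalue $\mu$ whose only nonzero entry is $\mu_j$. By monotonicity,
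$$\int(|u'|^2+\re\mu\cdot w|u|^2)\ge\lambda'\int w_0|u|^2$$
for $\mu\in\Sigma$ and $u\in\cH_\mu$, once $\mu_*$ is large. Thus Hypothesis \ref{hyp} holds again.

In both cases, admissibility implies that $\psi(\cdot,\mu)$ and $m(\mu)$ are also well defined at the finitely many joint eigenvalues outside $\Sigma$. The solution of the Dirichlet problem with datum $f\in C^\infty(K)$ is $u(t)=\psi(t,L)f$, and (\ref{DN}) becomes
\begin{equation}\label{DNm}
\Lambda_g(f,v)=\langle m(L)f,v\rangle_{L^2(K)}.
\end{equation}

Two changes of presentation leave $g$ and $\Lambda_g$ unaltered. We may replace $(h_j,g_j)$ by $(h_j/c,cg_j)$ for a constant $c>0$. We may also merge two fibers whose warping factors are proportional. We therefore assume that no two of $w_1,\dots,w_r$ are proportional, and likewise for $\tilde g$.

From now on we assume (\ref{data}), identify $\tilde\cO$ with $\cO$ through $\Phi$, and take the same $\mu_*$ for both metrics. With $\rho=dK/d\tilde K$, the hypothesis reads
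\begin{equation}\label{eq}
\rho\,m(L)f=\tilde m(\tilde L)f\quad\text{on }\cO,\qquad f\in C_c^\infty(\cO).
\end{equation}
Let $q_j(\xi,\xi')$ be the bilinear form on $T^*K$ dual to $g_j$. We write $q_j(\xi)=q_j(\xi,\xi)$ and $q=(q_j)_j$. Let $\nabla$ be the Levi-Civita connection of $\sum g_j$. It is also that of $\sum c_jg_j$, for any constants $c_j>0$.

\subsection{Determination of the connection at the boundary}

\begin{prop}\label{connection}
We have $\nabla=\tilde\nabla$ on $\cO$, and $\rho$ is locally constant.
\end{prop}

In this subsection $\fm$ and $\tilde\fm$ are obtained from (\ref{liouville}) with $a=0$. By Lemma \ref{bounds}(ii), $m(L)-\fm(L)$ and $\tilde m(\tilde L)-\tilde\fm(\tilde L)$ are smoothing operators. We first compute the action of $\fm(L)$ on oscillating functions.

\begin{lemma}\label{symbol}
Let $\phi$ be a real smooth function on $K_I=\prod_{j\in I}K_j$, and let $P_j=e^{-iR\phi}R^{-2}L_je^{iR\phi}$ for $j\in I$. Let $f$ be smooth and supported in a fixed compact set on which $q_j(d\phi)>0$ for all $j\in I$. Then, for $F=F_{R,\nu}$ and uniformly in $R\geq1$ and $\nu$,
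\begin{equation}\label{expansion}
F(P)f=F(q(d\phi))f-\frac{2i}R\sum_{j\in I}\partial_jF(q(d\phi))\,q_j(d\phi,df)+\frac{\beta f}R+O_{L^2}\big(R^{-2}\|f\|_{H^C}\big).
\end{equation}
Here $\beta$ is a uniformly bounded function that does not depend on $f$.
\end{lemma}

\begin{proof}
We have $P_j=q_j(d\phi)-iR^{-1}\big(2q_j(d\phi,d\,\cdot)-L_j\phi\big)+R^{-2}L_j$. These operators are self-adjoint and commute. Solving the evolution equation of $s\cdot P$ in powers of $R^{-1}$, and estimating the remainder by Duhamel's formula, we get for every $k$
$$e^{is\cdot P}f=e^{is\cdot q(d\phi)}\Big(f+\sum_{0<l<k}R^{-l}f_l(s)\Big)+O_{L^2}\big(R^{-k}(1+|s|)^{C_k}\|f\|_{H^{C_k}}\big).$$
Each $f_l$ is a polynomial in $s$ without constant term, supported in $\operatorname{supp}f$. The term $f_1$ is the sum of $2\sum s_jq_j(d\phi,df)$ and of the product of $f$ with a function independent of $f$.

Let $\chi\in C_c^\infty((0,\infty)^I)$ equal $1$ near the values of $q(d\phi)$ on the given compact set. Fourier inversion and Lemma \ref{scaling}(ii) give (\ref{expansion}) for $\chi F$. They also give $(1-\chi)(P)f=O(R^{-6}\|f\|_{H^C})$, because each $f_l$ contributes only derivatives of $\chi$. Apply this last estimate to $(1+\sum P_j)f$. Since $|F(z)|\le CR^4(1+|z|)$, the contribution of $(1-\chi)F$ is absorbed in the remainder.
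\end{proof}

\begin{proof}[Proof of Proposition \ref{connection}]
\emph{Step 1. An identity between scaling limits.} The weights $w_j$ may have very different sizes near $t=0$, so a single limit need not involve all the fibers. We therefore argue by induction. Suppose that $I$ and $\tilde I$ are nonempty sets of indices such that, on $\cO$,
$$\mathcal E:=\bigoplus_{j\notin I}TK_j=\bigoplus_{k\notin\tilde I}T\tilde K_k .$$
Initially $I$ and $\tilde I$ contain all the indices and $\mathcal E=0$. Call a covector $\xi$ annihilating $\mathcal E$ \emph{generic} if $q_j(\xi)>0$ for $j\in I$ and $\tilde q_k(\xi)>0$ for $k\in\tilde I$. Such covectors are dense in the annihilator. Choose a sequence $R\to\infty$ along which Lemma \ref{scaling}(iii) gives limits $F,\tilde F$, and along which $\tilde D_R/D_R$ has a limit in $[0,\infty]$.

Let $\xi$ be generic at $y\in\cO$. Near $y$, choose a real $\phi$ with $d\phi|_{\mathcal E}=0$ and $d\phi(y)=\xi$. It is locally a function on $K_I$, and also locally a function on $\tilde K_{\tilde I}$. Let $f,v$ be real, smooth and supported close to $y$, and put $B_R=\Lambda_g(e^{iR\phi}f,e^{iR\phi}v)$.

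Expand $f$ and $v$ in real joint eigenfunctions of $(L_j)_{j\notin I}$, and apply Lemma \ref{symbol} to each coefficient. The coefficients decay rapidly in every Sobolev norm, so we can pass to the limit term by term. The smoothing error is $O(R^{-\infty})$, which is negligible since $D_R\ge cR^{-4}$. We obtain
\begin{align}
\re B_R&=C_R(f,v)+R^2D_R\Big(\int F(q(d\phi))\,fv\,dK+o(1)\Big),\label{Re}\\
\im B_R&=RD_R\Big(\int\sum_{j\in I}\partial_jF(q(d\phi))\,q_j(d\phi,f\,dv-v\,df)\,dK+o(1)\Big).\label{Im}
\end{align}
The number $C_R(f,v)$ comes from the terms $\fm(R^2\one,\nu)$ and does not depend on $\phi$. In (\ref{Im}) we have used that $\im B_R$ is antisymmetric in $(f,v)$, which eliminates $\beta$.

The same formulas hold for $\tilde g$, with the same $B_R$. For $v=\zeta f$ we have $f\,dv-v\,df=f^2d\zeta$, so neither of the two limit functionals in (\ref{Im}) vanishes identically. Hence $\lim\tilde D_R/D_R$ is finite and positive, and we absorb it into $\tilde F$. From (\ref{Im}), and from (\ref{Re}) applied to two phases, we get for all generic $\xi$
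\begin{gather}
\rho\sum_{j\in I}\partial_jF(q(\xi))\,q_j(\xi,\cdot)=\sum_{k\in\tilde I}\partial_k\tilde F(\tilde q(\xi))\,\tilde q_k(\xi,\cdot),\label{velocity}\\
\rho(y)F(q(\xi))=\tilde F(\tilde q(\xi))+c(y),\label{limit}
\end{gather}
with a smooth function $c$.

Let $I'=\{j\in I:\partial_jF>0\}$, and define $\tilde I'$ similarly. Write $\xi=\sum\xi_j$ with $\xi_j\in T^*K_j$. By continuity, and by changing the signs of the $\xi_j$, we see that the vectors on the left of (\ref{velocity}) span $\bigoplus_{j\in I'}TK_j$. This space therefore equals $\bigoplus_{k\in\tilde I'}T\tilde K_k$. We can now repeat the argument with $I\setminus I'$ and $\tilde I\setminus\tilde I'$, until both sets are empty.

At each stage, (\ref{limit}) involves only the restriction of $\xi$ to the common space just found. We may thus add these identities. We conclude that (\ref{limit}) holds whenever all $q_j(\xi)$ and $\tilde q_k(\xi)$ are positive, with a function $F$ on $(0,\infty)^r$ such that
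\begin{equation}\label{signs}
\partial_jF>0,\qquad\partial_j\partial_kF\le0\qquad\text{for all }j,k.
\end{equation}

\emph{Step 2. Differentiation of the identity.} Fix $y\in\cO$ and $X\in T_yK$. Let $S=S_X=\tilde\nabla_X-\nabla_X$, acting on covectors. Then $X\log\rho=\tr S$. Differentiate (\ref{limit}) along a curve tangent to $X$, transporting $\xi$ by $\tilde\nabla$. With $z=q(\xi)$, we find that
\begin{equation}\label{diff}
(\tr S)F(z)-2\sum_{j,k}\partial_jF(z)\,q_j(\xi_j,S\xi_k)\quad\text{does not depend on }\xi .
\end{equation}
By continuity this holds as soon as all $\xi_j\ne0$. For $j\neq k$, the part of (\ref{diff}) that is odd in both $\xi_j$ and $\xi_k$ gives
\begin{equation}\label{offdiag}
\partial_jF(z)\,q_j(\xi_j,S\xi_k)+\partial_kF(z)\,q_k(\xi_k,S\xi_j)=0 .
\end{equation}
By bilinearity, (\ref{offdiag}) holds for all $z,\xi_j,\xi_k$ independently. Next, varying the direction of $\xi_j$ in (\ref{diff}) shows that $q_j(\xi_j,S\xi_j)=\kappa_jq_j(\xi_j)$ for some numbers $\kappa_j$. Thus
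\begin{equation}\label{diag}
(\tr S)F-2\sum_j\kappa_jz_j\partial_jF\ \text{ is constant},\qquad\tr S=\sum_jn_j\kappa_j .
\end{equation}

Put $c_j=\partial_jF(\one)$, and write $j\sim k$ if $\partial_jF/\partial_kF$ is constant. If $j\sim k$, the operator $c_j^{-1}\partial_j-c_k^{-1}\partial_k$ annihilates $F$. Applying it to (\ref{diag}) gives $\kappa_j=\kappa_k$. If $j\not\sim k$, both terms of (\ref{offdiag}) vanish. So the transpose $S_X^t$ preserves $T_A=\bigoplus_{j\in A}T_yK_j$, for each equivalence class $A$ and each $X$.

Both connections are torsion-free, so $S_X^tY=S_Y^tX$. If $X\in T_A$ and $Y\in T_{A'}$ with $A\neq A'$, this vector lies in $T_A\cap T_{A'}=0$. Now fix $X\in T_A$. Then $\kappa_j$ equals some number $\kappa$ for $j\in A$, and vanishes for $j\notin A$.

We claim that $\kappa=0$. Suppose not. If there is an index $k\notin A$, we differentiate (\ref{diag}) in $z_k$ and get
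$$\Big(\sum_{j\in A}n_j\Big)\partial_kF=2\sum_{j\in A}z_j\partial_j\partial_kF,$$
which contradicts (\ref{signs}). Hence $\kappa_j=\kappa$ for all $j$, and $\tr S=n\kappa$.

\emph{Step 3. Exclusion of the conformal case.} Here we need a rate of convergence. Apply Lemma \ref{symbol} with all the indices, with $f=1$ near $y$, and with a phase such that $\xi=d\phi(y)$ is generic and $\tilde\nabla d\phi(y)=0$. Let $M_R=\fm(R^2\one)$. By Lemma \ref{scaling}(i), $R^2D_R\le M_R$, and $\fm(R^2z)$ is comparable to $M_R$, locally uniformly in $z\in(0,\infty)^r$. So (\ref{eq}) gives, in $L^2$ near $y$,
$$Z_R:=\rho\,\fm(R^2q(d\phi))-\tilde\fm(R^2\tilde q(d\phi))=O\big((M_R+\tilde M_R)/R\big).$$
It follows that $M_R$ and $\tilde M_R$ are comparable. By Lemma \ref{scaling}(ii), $Z_R/M_R$ is bounded in $C^\infty$ near $y$. By interpolation it is $O(R^{-1/2})$ in $C^1$. Evaluating $XZ_R$ at $y$, we obtain
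$$(\tr S)\,\fm(R^2q(\xi))-2R^2\sum_j\partial_j\fm(R^2q(\xi))\,q_j(\xi,S\xi)=O(M_RR^{-1/2}).$$
Choose $\xi$ so that all the covectors $\sum\pm\xi_j$ are generic, and average over the signs. Since $\kappa\ne0$, the result is
$$R\frac d{dR}\log\fm(R^2q(\xi))=n+O(R^{-1/2}).$$
Hence $\fm(R^2q(\xi))\ge cR^n$ for large $R$. As $n\ge2$, this contradicts Lemma \ref{scaling}(i), and the claim is proved.

Thus all $\kappa_j$ vanish, for every $X$. Together with (\ref{offdiag}) at $z=\one$, this says that $S_X$ is skew-symmetric for $\sum c_jq_j$. So $\tilde\nabla$ is a torsion-free connection preserving the metric $\sum g_j/c_j$, and $\tilde\nabla=\nabla$. Finally $X\log\rho=\tr S_X=0$.
\end{proof}

\subsection{Determination of the warping factors}

Fix $y_0\in\cO$. After rescaling $\tilde g_1$, we may assume that $\rho=1$ near $y_0$. The tensors $q_j$ and $\tilde q_k$ are all parallel for $\nabla$, and $L_j$, $\tilde L_k$ are their contractions with $-\nabla^2$.

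We apply the local de Rham theorem \cite[Ch.~IV, Thm.~5.4]{KN} to a simply connected neighborhood of $y_0$. It gives a smaller neighborhood that is a Riemannian product
$$U=U_0\times U_1\times\dots\times U_p,$$
with $U_0$ a Euclidean cube in $\R^d$. The holonomy group is a product of groups, each acting irreducibly on one $TU_i$, $i\geq1$, and trivially on the other factors. By Schur's lemma, each of the operators $L_j$ and $\tilde L_k$ has on $U$ the form
\begin{equation}\label{constcoef}
-\sum_{l,l'\le d}c_{ll'}\partial_l\partial_{l'}-\sum_{i=1}^pc_i\Delta_{U_i},
\end{equation}
with constant coefficients. We take $U_1,\dots,U_p$ to be small geodesic balls. In this subsection, $\xi=(\xi^0,\dots,\xi^p)\in T^*_{y_0}U$ is called generic if all the numbers $q_j(\xi)$, $\tilde q_k(\xi)$ and $|\xi^i|$, $i\ge1$, are positive.

We shall use the following cutoffs, of the kind introduced by Ehrenpreis:
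$$\Theta_N(k)=\Big(\frac{\sin(\epsilon k/2N)}{\epsilon k/2N}\Big)^{2N}.$$
Each $\Theta_N$ is the Fourier transform of an even probability measure on $[-\epsilon,\epsilon]$. We have $\Theta_N\to1$ pointwise, and
\begin{equation}\label{theta}
0\le|k|^l\,\Theta_N(k)\le(2N/\epsilon)^l,\qquad0\le l\le2N,\quad k\in\R.
\end{equation}

\begin{lemma}\label{exp}
Let $F$ be a polynomially bounded function on the union of $\Sigma$ and the joint spectrum of $L$, holomorphic in the interior of $\Sigma$. Let $\tilde F$ have the same properties for $\tilde L$. If $F(L)f=\tilde F(\tilde L)f$ on $U$ for all $f\in C_c^\infty(U)$, then for each generic $\xi$ there is $c>0$ such that
$$F(R^2q(\xi))-\tilde F(R^2\tilde q(\xi))=O(e^{-cR}),\qquad R\to+\infty.$$
\end{lemma}

\begin{proof}
We first construct a local joint eigenfunction. Let $k_i=R|\xi^i|$ for $i\geq1$. On $U_i$, let $\phi_i$ be the distance to a nearby exterior point, and let $a_i>0$ solve $2\nabla\phi_i\cdot\nabla a_i+(\Delta\phi_i)a_i=0$. Then $(\Delta_{U_i}+k_i^2)(a_ie^{ik_i\phi_i})=O(1)$. For large $k$ we have the nontrapping estimate
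$$k\|u\|\le C\|(\Delta_{U_i}+k^2)u\|,\qquad u\in C_c^\infty(U_i).$$
It follows by pairing $(\Delta_{U_i}+k^2)u$ with $u$ and with $2\nabla\varrho\cdot\nabla u+(\Delta\varrho)u$, where $\varrho$, the squared distance to the center, is strictly convex. By duality, $(\Delta_{U_i}+k_i^2)Y_i=0$ has a solution $Y_i=a_ie^{ik_i\phi_i}+O_{L^2}(R^{-1})$ on $U_i$.

Let $Y$ be the product of the $Y_i$ and of the plane wave of frequency $R\xi^0$ on $U_0$. It is bounded in $L^2(U)$. By (\ref{constcoef}),
$$L_jY=R^2q_j(\xi)Y,\qquad\tilde L_kY=R^2\tilde q_k(\xi)Y.$$
Fix a nonzero $\chi\in C_c^\infty(U)$ with $\chi\ge0$. Then $\langle\chi Y,Y\rangle\ge c>0$ for large $R$.

Next we construct a test function. Let $N=\lfloor\delta R\rfloor$, where $\delta\in(0,1)$ will be chosen below. Using the Dirichlet Laplacians of the $U_i$, set
$$f=\prod_{l\le d}\Theta_N(-i\partial_l-R\xi^0_l)\ \prod_{i=1}^p\ \sum_\pm\Theta_N\big(\sqrt{-\Delta_{U_i}}\pm k_i\big)\ (\chi Y).$$
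The factors are superpositions of translations and of operators $\cos(s\sqrt{-\Delta_{U_i}})$, with displacements and times at most $\epsilon$. For a small fixed $\epsilon$, finite propagation speed gives $f\in C_c^\infty(U)$ and
$$\langle f,Y\rangle=\prod_{i=1}^p\big(1+\Theta_N(2k_i)\big)\,\langle\chi Y,Y\rangle\ge c .$$

Put $\mu^0=R^2q(\xi)$, and expand $f$ into $2^p$ terms according to the signs. In the spectral representation of one term, let $s$ be the largest modulus of the arguments of the $\Theta_N$. By (\ref{constcoef}), the multiplier of $L_j-\mu_j^0$ is at most $C(Rs+s^2)$ in modulus. Thus (\ref{theta}) gives
\begin{equation}\label{moments}
\|(L_j-\mu_j^0)^Nf\|\le C(C_1\delta R^2)^N,
\end{equation}
where $C_1$ is independent of $\delta$ and $R$. Since $f$ is supported in $U$, this is also an estimate in $L^2(K)$.

Let $P$ be the Taylor polynomial of $F$ at $\mu^0$ of degree $N-1$. The function $F$ is holomorphic and $O(R^C)$ on a polydisc of radius $c_0R^2$ about $\mu^0$. For large $R$ and all $\mu$ in the joint spectrum,
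$$|F(\mu)-P(\mu)|\le CR^C\big(C_2R^{-2}\max_j|\mu_j-\mu_j^0|\big)^N .$$
On the polydisc of half the radius this is Cauchy's estimate. Outside it, $F$ and $P$ satisfy the bound separately. With (\ref{moments}) we get $\|(F-P)(L)f\|\le CR^C(C_1C_2\delta)^N$, which is $O(e^{-cR})$ for small $\delta$. As $P(L)$ is a differential operator, we can integrate by parts and obtain
$$\langle F(L)f,Y\rangle_{L^2(U)}=F(\mu^0)\langle f,Y\rangle+O(e^{-cR}).$$
The same computation applies to $\tilde F(\tilde L)$, with the same $f$ and $Y$. Subtracting proves the lemma.
\end{proof}

We also need a unique continuation result. Let $\cL=\sum c_jL_j$ with $c_j>0$, and let $\Omega\subset K$ be open and connected. We say that $v$ is \emph{$\cL$-analytic} on $\Omega$ if $\|\cL^lv\|_{L^2(\Omega)}\le C^{l+1}(2l)!$ for all $l$. This is the case for $v=F(L)f$ when $F(\mu)=O(e^{-c\sqrt{|\mu|}})$.

An $\cL$-analytic function that vanishes on a nonempty open subset vanishes on $\Omega$. Indeed, for small $s$ the series $\sum s^{2l}\cL^lv/(2l)!$ solves the elliptic equation $(\partial_s^2-\cL)H=0$, whose coefficients are smooth, and unique continuation applies. This device goes back to Jerison and Lebeau \cite{JL}; it is applied to DN maps in \cite{DEHKN2}.

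\begin{lemma}\label{UC}
Let $0<a<T$, and let $v\in C^1([0,a];L^2(\Omega))$ be a weak solution of
$$v''=\Big(\sum_jw_jL_j-\lambda w_0\Big)v,\qquad v(0)=v'(0)=0 .$$
If $v(t)$ is $\cL$-analytic on $\Omega$ for each $t\in(0,a)$, then $v=0$.
\end{lemma}

\begin{proof}
We use Holmgren's duality argument. Let $t_0$ be maximal such that $v=0$ on $[0,t_0]$, and suppose $t_0<a$. Take a ball $B$ whose $2\epsilon$-neighborhood lies in $\Omega$, and $f\in C_c^\infty(B)$. The functions $f_N=\Theta_N\big((\sum L_j)^{1/2}\big)f$ belong to $C_c^\infty(\Omega)$ and converge to $f$ in $L^2$.

Put $\bar w=\sum_{j\geq1}w_j+|\lambda|w_0$ and $y_l(t)=\max_{|\alpha|\le l}|\langle v(t),L^\alpha f_N\rangle|$. The equation and (\ref{theta}) give, for large $N$,
$$y_l(t)\le\int_{t_0}^t(t-s)\bar w(s)y_{l+1}(s)\,ds,\qquad y_N\le C(2N/\epsilon)^{2N}.$$
Iterate $N$ times, and bound the product of the time increments by $((t-t_0)/N)^N$. This yields
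$$|\langle v(t),f_N\rangle|\le C\Big(\frac{4e}{\epsilon^2}\,(t-t_0)\int_{t_0}^t\bar w\Big)^N .$$
For $t$ close to $t_0$, the right side tends to $0$ as $N\to\infty$. So $v(t)$ vanishes on $B$, and hence on $\Omega$. This contradicts the choice of $t_0$.
\end{proof}

Set $Q(t)=\sum w_j(t)q_j$ and $\tilde Q(t)=\sum\tilde w_k(t)\tilde q_k$. These tensors are parallel, so they agree on $U$ as soon as they agree at $y_0$. Taking determinants with respect to the common density $dK=d\tilde K$, we have by (\ref{normal})
\begin{equation}\label{det}
w_0^{n-1}=\det Q,\qquad\tilde w_0^{n-1}=\det\tilde Q .
\end{equation}

\begin{prop}\label{layers}
We have $T=\tilde T$, and $Q(t)=\tilde Q(t)$ on $U$ for almost every $t$.
\end{prop}

\begin{proof}
Let $0\le a<\min(T,\tilde T)$, and assume that $Q=\tilde Q$ almost everywhere on $(0,a)$. We show that the equality extends beyond $a$. The first point is that, for generic $\xi$,
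\begin{equation}\label{close}
m_a(R^2q(\xi))-\tilde m_a(R^2\tilde q(\xi))=O(e^{-cR}).
\end{equation}
For $a=0$, this follows from (\ref{eq}) and Lemma \ref{exp}.

Let $a>0$. By (\ref{det}), the two Helmholtz equations coincide on $(0,a)\times U$. The operator $\cL=\sum(\int_0^aw_j)L_j$ coincides on $U$ with $\sum(\int_0^a\tilde w_k)\tilde L_k$. For $f\in C_c^\infty(U)$, the function $\psi(t,L)f-\tilde\psi(t,\tilde L)f$ has zero Cauchy data on $U$ at $t=0$. It is $\cL$-analytic on $U$ for $t>0$, by Lemma \ref{bounds}(ii). Lemma \ref{UC} gives
\begin{equation}\label{psia}
\psi(a,L)f=\tilde\psi(a,\tilde L)f\quad\text{on }U.
\end{equation}
Consequently
$$s_0(t,L)\psi(a,L)f-\tilde s_0(t,\tilde L)\tilde\psi(a,\tilde L)f$$
has zero Cauchy data on $U$ too. It is $\cL$-analytic for $0<t<a$, because $s_0(t)\psi(a)=G_t\,\psi_t(a)$ decays exponentially. A second application of Lemma \ref{UC} gives $G_a(L)f=\tilde G_a(\tilde L)f$ on $U$.

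By Lemma \ref{exp}, $G_a(R^2q(\xi))$ and $\tilde G_a(R^2\tilde q(\xi))$ are exponentially close. By Lemma \ref{bounds}(i), so are their inverses. At these arguments $s_0=\tilde s_0$ on $[0,a]$, so (\ref{green}) yields (\ref{close}).

Now make the substitution (\ref{liouville}) at $a$ in both equations. By (\ref{close}), Lemma \ref{bounds}(ii) and Theorem \ref{BM}, we have $W\cdot q(\xi)=\tilde W\cdot\tilde q(\xi)$ for almost every small $\tau$. Finitely many generic covectors determine a quadratic form. Therefore
$$\hat Q(\tau):=\sum W_j(\tau)q_j=\sum\tilde W_k(\tau)\tilde q_k$$
almost everywhere on some interval $(0,\tau_0)$.

Regard $\vartheta=1/\varphi$ as a function of $\tau$. Then $\vartheta_{\tau\tau}=\lambda w_0\varphi^3$ and $Q=\vartheta^4\hat Q$. By (\ref{det}),
$$\vartheta_{\tau\tau}=\lambda\,(\det\hat Q)^{\frac1{n-1}}\,\vartheta^{\frac{n+3}{n-1}},\qquad\vartheta(0)=1,\quad\vartheta_\tau(0)=0 .$$
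The coefficient is integrable, and $\tilde\vartheta=1/\tilde\varphi$ solves the same Cauchy problem. Gronwall's lemma gives $\vartheta=\tilde\vartheta$. Since $t=a+\int_0^\tau\vartheta^{-2}$, we get $Q=\tilde Q$ on a right neighborhood of $a$.

It follows that $Q=\tilde Q$ almost everywhere on $(0,\min(T,\tilde T))$. Suppose that $T<\tilde T$. Then $T$ is finite and $\cH_\mu\subset H_0^1(0,T)$. So $\psi(a,\mu)\to0$ as $a\to T$, with a uniform polynomial bound in $\mu$. By (\ref{psia}), $\tilde\psi(T,\tilde L)f$ vanishes on $U$. Being analytic in the above sense, it vanishes on $\tilde K$. But $\tilde\psi(T,\mu)\ne0$ for $|\mu|\ge\mu_*$, so $C_c^\infty(U)$ would be finite-dimensional, which is absurd. By symmetry, $T=\tilde T$.
\end{proof}

The product structure can now be read off. Fix $b\in(0,T)$ and let $\bar Q=\int_0^bQ\,dt$. The endomorphism $\bar Q^{-1}Q(t)$ acts on $T^*K_j$ as the scalar $w_j(t)/\int_0^bw_j$. These $r$ functions of $t$ are distinct, so the $T^*K_j$ are exactly the joint eigenspaces. The same is true for $\tilde g$.

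Hence $r=\tilde r$ and, after reordering, $\tilde q_j$ is a constant multiple of $q_j$ on $U$. Rescale the $\tilde g_j$ so that $\tilde q_j=q_j$. We have $\rho=1$ before and after this rescaling, so it changes neither $\tilde V$ nor the coordinate $t$. We have obtained
\begin{equation}\label{weq}
w_j=\tilde w_j\quad\text{almost everywhere on }(0,T),\qquad0\le j\le r .
\end{equation}
Moreover, on a connected neighborhood $\cO_1\times\dots\times\cO_r$ of $y_0$, the map $\Phi$ is a product of isometries from the $\cO_j\subset K_j$ onto open subsets of the $\tilde K_j$.

\subsection{Determination of the fibers}

\begin{prop}\label{resolvent}
For each $j$, all $\omega>0$ and all $f,v\in C_c^\infty(\cO_j)$,
\begin{equation}\label{res}
\langle(L_j+\omega)^{-1}f,v\rangle_{L^2(K_j)}=\langle(\tilde L_j+\omega)^{-1}f,v\rangle_{L^2(\tilde K_j)} .
\end{equation}
\end{prop}

\begin{proof}
Take $j=1$, write $\mu=(z,\nu)$ with $z=\mu_1$, and set $z_0=\mu_*+1$. Let $A_\nu\ge-\mu_*$ be the self-adjoint operator in $L^2(w_1dt)$ defined by the form $E_{(0,\nu)}$ on $\cH_{(z_0,\nu)}$. By Weyl-Titchmarsh theory (see \cite{EGNT}), its spectral measure $\sigma_\nu$ has the spectrum of $A_\nu$ as its support, and
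\begin{equation}\label{herglotz}
m(z,\nu)=m(z_0,\nu)+\int\Big(\frac1{\omega+z_0}-\frac1{\omega+z}\Big)d\sigma_\nu(\omega),\qquad z\ge z_0 .
\end{equation}
Differentiation at $z_0$ gives $\int(\omega+z_0)^{-2}d\sigma_\nu=\int w_1\psi(t,(z_0,\nu))^2dt\le C(1+|\nu|)$.

The support of $\sigma_\nu$ contains a strictly increasing sequence $\omega_l\to\infty$ with $\omega_l=O(l^2)$. To see this, let $\alpha_l$ be the Dirichlet eigenvalues of the same differential expression on $[0,b]$, with $b<T$. By the Weyl law \cite[Thm.~4.3.1]{Ze}, $\alpha_l=O(l^2)$. Some nonzero combination $u$ of the eigenfunctions for $\alpha_l$ and $\alpha_{l+1}$ has $u'(b)=0$. Its extension by zero lies in the domain of $A_\nu$, and
$$\big\|\big(A_\nu-\tfrac12(\alpha_l+\alpha_{l+1})\big)u\big\|\le\tfrac12(\alpha_{l+1}-\alpha_l)\|u\| .$$
So each interval $[\alpha_l,\alpha_{l+1}]$ meets the spectrum.

Fix a nonzero $e\in C_c^\infty(\cO_2\times\dots\times\cO_r)$, with $e=1$ if $r=1$. Let $e_\nu$ be its projections on the joint eigenspaces of $(L_2,\dots,L_r)$, and put $\sigma=\sum_\nu\|e_\nu\|^2\sigma_\nu$. Then $\int(\omega+z_0)^{-2}d\sigma<\infty$. Define $\tilde\sigma$ in the same way.

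Let $\Pi$ be the monic polynomial whose roots are the eigenvalues of $L_1$ and $\tilde L_1$ in $[0,z_0]$. For $f,v\in C_c^\infty(\cO_1)$ with disjoint supports, and for $\omega\ge-\mu_*$, set
$$\gamma(\omega)=\langle(L_1+\omega)^{-1}\Pi(L_1)f,v\rangle,$$
where the inverse is taken on the spectral subspace $L_1>z_0$. This function is bounded. It is $O(e^{-c\sqrt\omega})$ at infinity, by finite propagation speed and the formula
$$(L_1+\omega)^{-1}=\omega^{-1/2}\int_0^\infty e^{-s\sqrt\omega}\cos(s\sqrt{L_1})\,ds .$$
For every polynomial $P$ we have $\langle P(L_1)f,v\rangle=0$. Hence (\ref{DNm}) and (\ref{herglotz}) give
$$\Lambda_g\big(L_1^l\Pi(L_1)f\otimes e,\,v\otimes e\big)=-\int(-\omega)^l\gamma(\omega)\,d\sigma(\omega),\qquad l\ge0 .$$
By (\ref{data}), all the moments of $\gamma\,d\sigma-\tilde\gamma\,d\tilde\sigma$ vanish. The integral of $\cos(s\sqrt{\omega+z_0})$ against this measure is holomorphic in a strip around the real $s$-axis, and its Taylor series at $0$ is zero. Therefore $\gamma\,d\sigma=\tilde\gamma\,d\tilde\sigma$.

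For $\omega>0$ we have $\gamma(\omega)=\Pi(-\omega)\langle(L_1+\omega)^{-1}f,v\rangle$, and $\Pi(-\omega)\ne0$. For $\chi\in C_c(0,\infty)$, consider
$$\mathcal R_\chi=\int\chi(\omega)(L_1+\omega)^{-1}d\sigma(\omega).$$
We have shown that the kernels of $\mathcal R_\chi$ and $\tilde{\mathcal R}_\chi$ agree on $\cO_1\times\cO_1$ off the diagonal. They are integrable functions, so they agree as distributions. Since $L_1\mathcal R_\chi+\mathcal R_{\omega\chi}=(\int\chi\,d\sigma)\,\mathrm{Id}$, it follows that $\sigma=\tilde\sigma$ on $(0,\infty)$.

Thus (\ref{res}) holds for all $f,v\in C_c^\infty(\cO_1)$ and all positive $\omega$ in the support of $\sigma$. As a function of $k=\sqrt\omega$, the difference of its two sides is bounded and holomorphic for $\re k>1$. It vanishes at the points $\sqrt{\omega_l}=O(l)$, which violate the Blaschke condition. Hence it vanishes identically.
\end{proof}

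The next statement is a result of the boundary control method \cite{BK,HLOS}. We include a proof because we need the isometry to extend the given map, and we need the case $n_j=1$.

\begin{prop}\label{BC}
The given isometry from $\cO_j$ into $\tilde K_j$ extends to an isometry $\Psi_j:K_j\to\tilde K_j$.
\end{prop}

\begin{proof}
We use approximate controllability, a consequence of Tataru's theorem \cite{Ta} (see \cite{HLOS}). It states that the functions $L_j^{-1/2}\sin(sL_j^{1/2})f$, with $f\in C_c^\infty(B(y,\epsilon))$ and $0<s<s_1$, span a dense subspace of $L^2(B(y,\epsilon+s_1))$.

By analytic continuation and residues in (\ref{res}), the eigenprojections of $L_j$ and $\tilde L_j$ have the same kernels on $\cO_j\times\cO_j$. So the map $F(L_j)f\mapsto F(\tilde L_j)f$, for bounded $F$ and $f\in C_c^\infty(\cO_j)$, preserves inner products. By controllability it extends to a unitary operator $J:L^2(K_j)\to L^2(\tilde K_j)$. This operator intertwines the Laplacians, is the identity on $L^2(\cO_j)$, and satisfies $J1=1$. For $y\in\cO_j$ and every $s>0$, it maps $L^2(B(y,s))$ onto $L^2(\tilde B(y,s))$. It therefore intertwines the multiplications by the distance functions $d(y,\cdot)$ and $\tilde d(y,\cdot)$.

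These functions separate points. Indeed, suppose that $x$ and $x'$ have the same distances to all points of $\cO_j$. Take $y\in\cO_j\setminus\{x\}$, and $y'\in\cO_j$ in the interior of a minimizing geodesic from $y$ to $x$. Then $d(y,x')=d(y,y')+d(y',x')$, so the same geodesic reaches $x'$ at the same time, and $x=x'$.

By the Stone-Weierstrass theorem, conjugation by $J$ is an isomorphism from the algebra $C(K_j)$ onto $C(\tilde K_j)$. It is induced by a homeomorphism $\Psi_j$, and $J1=1$ gives $Jf=f\circ\Psi_j^{-1}$. Thus $\Psi_j$ extends the given map. Since $J$ intertwines the Laplacians, $\Psi_j$ and its inverse preserve smooth functions, and $\Psi_j$ is an isometry.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Psi=\Psi_1\times\dots\times\Psi_r$. By (\ref{normal}) and (\ref{weq}), the map $(t,y)\mapsto(t,\Psi(y))$ pulls $\tilde g$ back to $g$. In the original coordinates this map is $\eta\times\Psi$, where $\eta=\tilde t^{-1}\circ t$ has the stated regularity.

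We know that $\Psi=\Phi$ on a connected neighborhood $\Omega$ of $y_0$. It remains to prove this on all of $\cO$, which may be disconnected. Identify the two manifolds by $\eta\times\Psi$. Then $\Phi$ is a diffeomorphism between open subsets of $K$ that preserves $\Lambda_g$ and is the identity on $\Omega$.

For $f\in C_c^\infty(\cO)$, let $v=f-f\circ\Phi^{-1}$, both terms being extended by zero. Then $v=0$ on $\Omega$, and $m(L)v=0$ on $\Omega$ by (\ref{data}). By Lemma \ref{UC}, $\psi(t,L)v$ vanishes on $\Omega$ for $t>0$. By $\cL$-analyticity it vanishes on $K$. Letting $t\to0$ gives $v=0$. As $f$ is arbitrary, $\Phi$ is the identity. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Restricting the conclusion of Theorem \ref{main} to $[0,1)\times\cO$, we get $h_j=\tilde h_j\circ\eta$ for $j\ge1$, and $h_0=\eta'^2\,\tilde h_0\circ\eta$. The function $X(x)=\int_0^x\sqrt{h_0/h_1}$ is finite by (\ref{H}) and the Cauchy-Schwarz inequality. It is strictly increasing and satisfies $X=X\circ\eta$. Hence $\eta$ is the identity.
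\end{proof}

\section{Non-integrable coefficients and invisibility}\label{sInv}

Let $\lambda\le0$, and let $g$ be any metric of the form (\ref{model}). Put $p=V/\sqrt{h_0}$, $\varrho_0=\sqrt{h_0}\,V$ and $\varrho_j=\varrho_0/h_j$. Condition (\ref{H}) says that $1/p$, $\varrho_1,\dots,\varrho_r$ and $\lambda\varrho_0$ are locally integrable on $[0,1)$. Without assuming it, define for $\mu\geq0$
\begin{equation}\label{inf}
m(\mu)=\inf_u\int_0^1\Big(p|u'|^2+\Big(\sum_{j=1}^r\mu_j\varrho_j-\lambda\varrho_0\Big)|u|^2\Big)dx\ \in[0,\infty].
\end{equation}
The infimum is taken over absolutely continuous functions with $u(0)=1$ that vanish near $x=1$. We set $\Lambda_g(f,f)=\sum_\mu m(\mu)\|f_\mu\|^2$, where the $f_\mu$ are the joint spectral components of $f$. Under (\ref{H}), this agrees with (\ref{DNm}) by the Dirichlet principle.

\begin{proof}[Proof of Theorem \ref{invis}]
Choose $b<1$ such that the function violating (\ref{H}) is not integrable on $(0,b)$. There are three cases.

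\medskip\noindent\textbf{A}. Suppose that $1/p\notin L^1(0,b)$. Let $\pi_k=\min(1/p,k)$. Set $\chi_k(x)=\int_x^b\pi_k\big/\int_0^b\pi_k$ for $x\le b$, and $\chi_k(x)=0$ for $x>b$. Then $0\le\chi_k\le1$, $\chi_k(0)=1$, and
$$\int p\,\chi_k'^2\le\Big(\int_0^b\pi_k\Big)^{-1}\longrightarrow0 .$$
Any competitor $u$ in (\ref{inf}) is bounded, so the upper limit of the energies of $\chi_ku$ is at most the energy of $u$. The infimum may thus be restricted to functions supported in $[0,b]$. It does not depend on the metric on $(b,1)\times K$.

\medskip\noindent\textbf{B}. Suppose that $\lambda<0$ and $\varrho_0\notin L^1(0,b)$. A competitor of finite energy is continuous, so it must vanish somewhere in $[0,b]$. Replacing it by $0$ beyond that point does not increase its energy. Again $m$ does not depend on the metric on $(b,1)\times K$.

\medskip\noindent\textbf{C}. Suppose that $\lambda=0$ and $\varrho_j\notin L^1(0,b)$ for some $j\ge1$. If $\mu_j>0$, the argument of case B shows that $m(\mu)$ does not depend on the metric on $(b,1)\times K$. If $\mu_j=0$, then $m(\mu)$ depends only on $p$ and on the $\varrho_k$ with $k\ne0,j$. On $(b,1)$, set
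$$\tilde h_0=\frac{V_*^2}{p^2},\qquad\tilde h_k=\frac{V_*^2}{p\,\varrho_k}\quad(k\ne0,j),$$
and define $\tilde h_j$ by $\prod_{k\geq1}\tilde h_k^{n_k/2}=V_*$. This leaves $p$ and those $\varrho_k$ unchanged, so $\tilde m=m$.

\medskip
In each case we obtain $\Lambda_{\tilde g}=\Lambda_g$ with $\tilde V=V_*$ on $(b,1)$. Finally, let $V_*$ be a constant such that $\{V=V_*\}$ has measure zero; all but countably many constants qualify. The conclusion of Theorem \ref{main}, with $\cO=K$ and $\Phi$ the identity, would give $V=\tilde V\circ\eta$ almost everywhere. Then $V=V_*$ almost everywhere on an interval, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Belishev, Y. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, \emph{Quasianalyticity and geometric rigidity in the anisotropic Calder\'on problem}, arXiv:2608.15813.

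\bibitem{DEHKN1} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, \emph{A sharp regularity threshold for uniqueness in Riemannian Calder\'on-type problems}, arXiv:2605.21705.

\bibitem{DEHKN2} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, \emph{A local-to-global propagation principle for Dirichlet-to-Neumann maps}, arXiv:2606.29233.

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{The anisotropic Calder\'on problem for singular metrics of warped product type: the borderline between uniqueness and invisibility}, arXiv:1805.05627.

\bibitem{DKN2} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets}, arXiv:1510.06559.

\bibitem{EGNT} J. Eckhardt, F. Gesztesy, R. Nichols, G. Teschl, \emph{Weyl-Titchmarsh theory for Sturm-Liouville operators with distributional potentials}, Opuscula Math. 33 (2013), 467--563.

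\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.

\bibitem{GLU} A. Greenleaf, M. Lassas, G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. 10 (2003), 685--693.

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen, T. Saksala, \emph{Correlation based passive imaging with a white noise source}, arXiv:1609.08022.

\bibitem{JL} D. Jerison, G. Lebeau, \emph{Nodal sets of sums of eigenfunctions}, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999, 223--239.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{LW} M. Langer, H. Woracek, \emph{A local inverse spectral theorem for Hamiltonian systems}, Inverse Problems 27 (2011), 055002.

\bibitem{LaU} M. Lassas, G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 771--787.

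\bibitem{LeU} J. M. Lee, G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{LNZ} Y.-H. Lin, G. Nakamura, P. Zimmermann, \emph{The Calder\'on problem for the Schr\"odinger equation in transversally anisotropic geometries with partial data}, preprint, 2024.

\bibitem{OA1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, September 2026, github.com/openai/math.

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{Ze} A. Zettl, \emph{Sturm-Liouville Theory}, Math. Surveys Monogr. 121, Amer. Math. Soc., 2005.

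\end{thebibliography}

\end{document}
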